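\documentclass{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,cite}
\newcommand{\A}{{\cal A}}
\newcommand{\Ab}{\bar{\cal A}}
\newcommand{\U}{{\cal U}}
\newcommand{\Ub}{\bar{\cal U}}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\re}{\,{\rm Re}\,}

\begin{document}

\begin{center}
{\Large\bf Testing the Standard Model with flavour-specific\\[1mm]
non-leptonic decays, independently of strong phases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The CP asymmetry of a colour-allowed, flavour-specific $B$ decay is a null test
of the Standard Model. It measures $2r\sin\phi\sin\varphi$, where $r$, $\phi$
and $\varphi$ are the relative size, strong phase and weak phase of a new
amplitude. Since $\phi$ may vanish, the recent null result from LHCb places no
model-independent upper limit on $r\sin\varphi$. We show how to remove the
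factor $\sin\phi$ for $\bar B^0\to D^+K^-$ and $\bar B^0\to D^+\pi^-$. The rates
and direct asymmetries of three isospin partners, together with one
mixing-induced phase, determine the CP-odd amplitude up to a twofold ambiguity.
This holds for every Dirac and colour structure, needs no hadronic matrix
element, and allows arbitrary new physics in $b\to u$ transitions. None of the
four CP-odd inputs can be omitted. For Standard Model operators we also derive an
exact determinant identity. With a large-$N_c$ normalisation and existing data
it gives the estimate $|\im(C_1C_2^*)|<0.013$, about five times below the limit
implied by $\bar B_s\to D_s^+\pi^-$.
\end{abstract}

\section{Introduction}

The measured rates of $\bar B_s\to D_s^+\pi^-$ and $\bar B^0\to D^+K^-$ lie well
below the predictions of QCD factorisation~\cite{BBNS,HKL,Bordone,Cai,Meiser}.
Gershon, Lenz, Rusov and Skidmore~\cite{GLRS} proposed to look for beyond
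Standard Model (BSM) effects in these decays through their CP asymmetries, which
vanish in the Standard Model (SM) apart from a tiny mixing term. For an amplitude
$\A=\A^{\rm SM}(1+re^{i\phi}e^{i\varphi})$ they found
\begin{equation}
\langle A^q_{\rm untagged}\rangle\approx A_{\rm dir}
-\frac{a^q_{\rm fs}}{2}(1-\rho_q)\,,\qquad
A_{\rm dir}\approx2r\sin\phi\sin\varphi\,,
\label{old}
\end{equation}
where $a^q_{\rm fs}$ measures CP violation in $B_q$ mixing, $\rho_d\approx0.63$
and $\rho_s\approx0.001$. LHCb has since obtained~\cite{LHCb}
\begin{equation}
\langle A^s_{\rm untagged}\rangle(D_s\pi)=(-1.4\pm5.9\pm1.1)\cdot10^{-3}\,.
\label{lhcb}
\end{equation}
A non-zero result would have been unambiguous. A null result is not, because
factorisation predicts small strong phases in just these decays.

Other approaches to the weak phase need additional theory input. Global
bounds~\cite{Brod,LT} use the heavy quark expansion and a restricted set of
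operators. The analysis of $\bar B_s\to D_s^\pm K^\mp$ in Ref.~\cite{FM} relies
on factorisation. The recent study by Guo, Panuluh, Umeeda and Zhu~\cite{Guo}
admits the two SM operators, computes the asymmetry of $B^-\to D^0\pi^-$ in the
perturbative QCD approach, and interprets shifts of $\gamma$ assuming SM
$b\to u$ amplitudes. Triple products need no strong phase~\cite{BL}, but they do
not see a weak phase common to all helicity amplitudes.

Here we determine the CP-odd part of the colour-allowed amplitude itself. The
tools are known. The comparison of CP-conjugate isospin triangles is due to
Gronau and London~\cite{GL90}, and CP-averaged $D\pi$ triangles were studied in
Refs.~\cite{Rosner,NP}. Mixing-induced CP violation in $B^0\to Dh^0$ was
developed in Refs.~\cite{GL91,GW,Fleischer,BGK}. To our knowledge, the new
results are their combination into Eqs.~\eqref{main} and~\eqref{sumrule}, the
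completeness of this test, and the identity~\eqref{det} with its consequences.

We label the $b\to c\bar uq$ amplitudes by $k=t,c,p$:
\begin{center}
\begin{tabular}{c|ccc}
 & $\Ab_t$ & $\Ab_c$ & $\Ab_p$\\ \hline
$q=d$ & $\A(\bar B^0\to D^+\pi^-)$ & $\sqrt2\,\A(\bar B^0\to D^0\pi^0)$ & $\A(B^-\to D^0\pi^-)$\\
$q=s$ & $\A(\bar B^0\to D^+K^-)$ & $\A(\bar B^0\to D^0\bar K^0)$ & $\A(B^-\to D^0K^-)$
\end{tabular}
\end{center}
The amplitudes between the CP-conjugate states are called $\A_k$, and the SM
factor $G_FV_{cb}V_{uq}^*/\sqrt2$, or its conjugate, is removed. We define
\begin{equation}
G_k=\frac{|\Ab_k|^2+|\A_k|^2}{2}\,,\qquad
A_k=\frac{|\Ab_k|^2-|\A_k|^2}{|\Ab_k|^2+|\A_k|^2}\,,\qquad
\theta_k=\arg\frac{\Ab_k}{\A_k}\,.
\end{equation}
Thus $G_k$ is a CP-averaged rate with phase space divided out, and $A_k$ is the
direct asymmetry.

Any number of BSM amplitudes ${\cal N}_{kj}$, with arbitrary strong phases and
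weak phases $\varphi_j$, can be collected into a CP-even and a CP-odd part
(cf.\ Ref.~\cite{BS}):
\begin{equation}
\A_k=\A_k^{\rm SM}+\sum_j{\cal N}_{kj}e^{i\varphi_j}=E_k+iO_k\,,\qquad
\Ab_k=E_k-iO_k\,,\qquad O_k=\sum_j{\cal N}_{kj}\sin\varphi_j\,.
\end{equation}
The quantity we want is the CP-odd fraction
\begin{equation}
\varepsilon_k=\frac{|O_k|}{\sqrt{G_k}}\,.
\end{equation}
For a single BSM amplitude, $\varepsilon\sqrt G=|\A^{\rm BSM}\sin\varphi|$
exactly, so $\varepsilon\approx r|\sin\varphi|$ for small $r$. We use three
conditions.
\begin{itemize}
\item[\bf H1:] Isospin is conserved by the strong interaction. The operators have
flavour content $(\bar cb)(\bar qu)$, with any Dirac and colour structure.
\item[\bf H2:] CP violation in $D$ decays is negligible, and $B^0\to J/\psi K_S$
measures the mixing phase $\phi_d$, which may itself contain BSM effects.
\item[\bf H3:] $r\equiv\sum_j|{\cal N}_{tj}|/|\A_t^{\rm SM}|\le1/2$.
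\end{itemize}
Condition {\bf H3} serves only to discard a distant discrete solution; the
branching-fraction deficit corresponds to $r\approx0.1$--$0.2$. We neglect
$\Delta\Gamma_d$, charm mixing, CP violation in kaon mixing and CKM phases of
order $\lambda^4$.

\section{\boldmath $\varepsilon$ within the SM}

In the SM all contributions to $\Ab_k$ share one CKM factor. Hence
\begin{equation}
O_k=0\,,\qquad A_k=0\,,\qquad\theta_k=0\,,
\label{null}
\end{equation}
whatever the hadronic dynamics, and whether or not isospin holds.

Under {\bf H1} the three amplitudes are related, both within and beyond the SM.
The lowering operator $I_-=\int d^3x\,d^\dagger u$ commutes with the fields $u$,
$\bar d$, $\bar s$, $\bar c$ and $b$, and therefore with the $b\to c\bar uq$
Hamiltonian ${\cal H}$. We evaluate
$\langle f|{\cal H}I_-|\bar B^0\rangle=\langle f|I_-{\cal H}|\bar B^0\rangle$
using $I_-|\bar B^0\rangle=|B^-\rangle$ and
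\[
I_+|D^0\pi^-\rangle=|D^+\pi^-\rangle+\sqrt2\,|D^0\pi^0\rangle\,,\qquad
I_+|D^0K^-\rangle=|D^+K^-\rangle+|D^0\bar K^0\rangle\,.
\]
Together with the CP-conjugate statement this gives
\begin{equation}
\Ab_p=\Ab_t+\Ab_c\,,\qquad\A_p=\A_t+\A_c\,.
\label{tri}
\end{equation}
Let $\delta_0\in[0,\pi]$ be defined by
$G_p=G_t+G_c+2\sqrt{G_tG_c}\cos\delta_0$. The branching fractions~\cite{PDG} and
$\tau_{B^+}/\tau_{B^0}=1.076$ yield
\begin{align}
D\pi:&\quad G_t:G_c:G_p=2.51:0.534:4.28\,,&\delta_0&=(58\pm4)^\circ\,,\nonumber\\
DK:&\quad G_t:G_c:G_p\approx2.05:0.55:3.38\,,&\delta_0&\approx68^\circ\,.
\label{data}
\end{align}
The $DK$ values are indicative, since the $b\to u$ part of the neutral rate has
not been subtracted. Both triangles are far from flat, and this measured fact will
replace the unknown $\sin\phi$.

\section{\boldmath $\varepsilon$ beyond the SM}

From $\Ab_k-\A_k=-2iO_k$ and $|\Ab_k\A_k|=G_k\sqrt{1-A_k^2}$ we obtain
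\begin{equation}
\varepsilon_k^2=\frac12\left[1-\sqrt{1-A_k^2}\,\cos\theta_k\right].
\label{eps}
\end{equation}
For one small BSM amplitude, $A_k\approx2r\sin\phi\sin\varphi$ and
$\theta_k\approx-2r\cos\phi\sin\varphi$. The phase $\theta_k$ is therefore the
information missing from Eq.~\eqref{old}.

\subsection{Modification of the common phase}
\label{sec:common}

The asymmetry alone gives $\varepsilon_k\ge|A_k|/2$, and no combination of
flavour-specific measurements can supply a useful upper limit. Indeed, the
replacement ${\cal H}\to e^{i\alpha}{\cal H}$ leaves unchanged every rate and
angular distribution to which only this transition contributes, while it sends
$\theta_k\to\theta_k+2\alpha$. Starting from the SM, it produces
$\varepsilon_k=|\sin\alpha|$ with all $A_k=0$.

This case is of practical interest. At leading logarithmic order, a complex shift
of the colour-singlet coefficient at the scale $M_W$ multiplies the whole SM
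Hamiltonian by a constant. Such a shift is among the favoured explanations of the
branching fractions~\cite{Cai,Guo}.

At least one further kind of measurement is thus needed. The time-dependent decay
$B^0\to Dh^0$, with $h^0=\pi^0$ for $q=d$ and $h^0=K_S$ for $q=s$, measures a
phase $2\beta_{\rm eff}$ such that
\begin{equation}
\theta_c=\phi_d-2\beta_{\rm eff}\,.
\label{anchor}
\end{equation}
Appendix~\ref{app:anchor} shows that $\theta_c$, $|\A_{c,p}|$ and $|\Ab_{c,p}|$
can be extracted without knowing the $b\to u\bar cq$ amplitudes. The phase
$\theta_c$ refers to the colour-suppressed decay, and BSM effects can make it
very different from $\theta_t$. We now relate the two.

\subsection{General modification of the decay amplitudes}

The rates and asymmetries fix all six moduli, $|\Ab_k|^2=G_k(1+A_k)$ and
$|\A_k|^2=G_k(1-A_k)$. They therefore fix the angles
$\bar\delta,\delta\in[0,\pi]$ through
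\begin{equation}
\left.\begin{matrix}\cos\bar\delta\\ \cos\delta\end{matrix}\right\}
=\frac{G_p(1\pm A_p)-G_t(1\pm A_t)-G_c(1\pm A_c)}
{2\sqrt{G_tG_c(1\pm A_t)(1\pm A_c)}}\,.
\label{angles}
\end{equation}
By Eq.~\eqref{tri}, $\arg(\Ab_c/\Ab_t)=\bar s\bar\delta$ and
$\arg(\A_c/\A_t)=s\delta$ for some signs $s,\bar s$. Subtracting,
\begin{equation}
\theta_c-\theta_t=\bar s\bar\delta-s\delta\pmod{2\pi}\,.
\label{diff}
\end{equation}

Opposite signs can be excluded. Both $\A_t/\A_t^{\rm SM}$ and
$\Ab_t/\A_t^{\rm SM}$ lie in the disc of radius $r$ centred on $1$, so {\bf H3}
gives $|\theta_t|\le2\arcsin r\le\pi/3$. If $\bar s=-s$, the angular distance
between $\theta_c$ and $\theta_t$ would be
$\min(\delta+\bar\delta,\,2\pi-\delta-\bar\delta)$. This is impossible when
\begin{equation}
|\theta_c|<\min(\delta+\bar\delta,\,2\pi-\delta-\bar\delta)-\pi/3\,.
\label{branch}
\end{equation}
Condition~\eqref{branch} involves only observables. For small asymmetries it
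reads $|\theta_c|<55^\circ$ for $D\pi$, and it is weaker for $DK$. Its failure
would already be a BSM signal.

Inserting Eq.~\eqref{diff} with $\bar s=s$ into Eq.~\eqref{eps} gives our main
result. \emph{Under {\bf H1}--{\bf H3} and Eq.~\eqref{branch}, the CP-odd
fraction of the colour-allowed amplitude is}
\begin{equation}
\boxed{\;\varepsilon_t^2=\frac12\left[1-\sqrt{1-A_t^2}\,
\cos\!\big(\theta_c-s\Delta\big)\right],\qquad
\Delta\equiv\bar\delta-\delta\,,\qquad s=\pm1\,.\;}
\label{main}
\end{equation}
No expansion in $r$ has been made, and everything on the right except $s$ is
measurable. The two values of $s$ bound $\varepsilon_t$ from above and from
below. They coincide if $\theta_c$ or $\Delta$ vanishes. In particular,
\begin{equation}
A_t=A_c=A_p=\theta_c=0\quad\Longleftrightarrow\quad O_t=O_c=O_p=0\,.
\label{iff}
\end{equation}
For the forward implication, $A_k=0$ gives $\Delta=0$ and hence $\theta_t=0$.
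Equation~\eqref{eps} then gives $O_t=O_c=0$, and $O_p=O_t+O_c$. The converse is
immediate. No choice of strong phases can therefore hide a CP-odd amplitude.

The derivation applies equally to the $D^*\pi$ and $D\rho$ triangles. Isospin
breaking cannot fake a signal, because Eq.~\eqref{null} does not rely on isospin.
Its effect on a true signal is given in Appendix~\ref{app:iso}.

\subsection{Sum rule for small asymmetries}

The angle $\Delta$ is odd under $A_k\to-A_k$. Differentiating
Eq.~\eqref{angles}, we find
\begin{equation}
\Delta=w_tA_t+w_cA_c-w_pA_p+{\cal O}(A^3)\,,
\label{sumrule}
\end{equation}
with
\begin{equation}
w_t=\frac{G_p+G_t-G_c}{2S}\,,\quad w_c=\frac{G_p+G_c-G_t}{2S}\,,\quad
w_p=\frac{G_p}{S}=w_t+w_c\,,\quad S=\sqrt{G_tG_c}\sin\delta_0\,.
\end{equation}
Equation~\eqref{data} gives $(w_t,w_c,w_p)=(3.20,1.18,4.38)$ for $D\pi$, and
about $(2.5,1.0,3.4)$ for $DK$. To first order, the result of Ref.~\cite{GLRS} is
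thus completed to the pair
\begin{equation}
2r\sin\varphi\,\sin\phi=A_t\,,\qquad
2r\sin\varphi\,\cos\phi=-\theta_c+s\,(w_tA_t+w_cA_c-w_pA_p)\,.
\label{pair}
\end{equation}
For each $s$ it determines $r|\sin\varphi|$, and also $\phi$ modulo $\pi$.

The four inputs form a minimal set. To first order,
$A_k+i\theta_k=-2iO_k/E_k$. By Eq.~\eqref{sumrule}, the real-linear map from
$(O_t,O_c)$ to $(A_t,A_c,A_p,\theta_c)$ is invertible. Suppose that three of these
observables vanish and the fourth does not. Since all weights are non-zero,
either $A_t$ or $\theta_t=\theta_c-s\Delta$ is then non-zero, so $O_t\neq0$.
Omitting any one observable therefore leaves a blind direction.

There is also a guaranteed signal. If all four observables are at most $m$ in
modulus, then $|\theta_t|\le(1+2w_p)m$, because the weights are positive. With
$4\varepsilon_t^2=A_t^2+\theta_t^2$ this gives, to first order,
\begin{equation}
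\max\big(|A_t|,|A_c|,|A_p|,|\theta_c|\big)\ \ge\
\frac{2\,\varepsilon_t}{\sqrt{1+(1+2w_p)^2}}\approx
\begin{cases}0.20\,\varepsilon_t&(D\pi)\,,\\0.25\,\varepsilon_t&(DK)\,.\end{cases}
\label{guarantee}
\end{equation}
Equality holds for $A_t=A_c=-A_p=-s\theta_c$. For $A_t$ alone, the corresponding
lower bound is zero.

\subsection{\boldmath Modification of $C_1$ and $C_2$}
\label{sec:C12}

Let only the SM operators be present, with complex coefficients. We take
$Q_2=(\bar cb)_{V-A}(\bar qu)_{V-A}$ and its colour-crossed partner $Q_1$, so that
\[
\Ab_k=C_1m_{k1}+C_2m_{k2}\,,\qquad\A_k=C_1^*m_{k1}+C_2^*m_{k2}\,.
\]
In the antisymmetric product of the $c$ and $t$ amplitudes, the terms in
$|C_1|^2$ and $|C_2|^2$ cancel. What remains is
\begin{equation}
\Ab_c\A_t-\A_c\Ab_t=2iy\,{\cal D}\,,\qquad y=\im(C_1C_2^*)\,,\qquad
{\cal D}=m_{c1}m_{t2}-m_{c2}m_{t1}\,.
\label{det}
\end{equation}
Taking the modulus and using Eq.~\eqref{diff} with $\bar s=s$, we get
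\begin{equation}
\frac{2\,y^2|{\cal D}|^2}{G_tG_c}
=1-A_tA_c-\sqrt{(1-A_t^2)(1-A_c^2)}\,\cos\Delta\,.
\label{J}
\end{equation}
This exact relation involves neither $s$ nor a time-dependent measurement. A
single asymmetry is proportional to $y\im(m_{k1}m_{k2}^*)$ and vanishes without
rescattering. In contrast, ${\cal D}$ is non-zero even for real matrix elements.

The size of ${\cal D}$ has to be estimated. In the $1/N_c$ expansion~\cite{BGR},
the emission parts of $m_{t2}$ and $m_{c1}$ factorise up to relative order
$1/N_c^2$, while those of $m_{t1}$ and $m_{c2}$ are of order $1/N_c$. The
corrections of order $1/N_c$ therefore drop out of the determinant. For $D\pi$,
\begin{equation}
{\cal D}\approx F_tF_c\,,\qquad F_t=f_\pi F_0^{BD}(m_\pi^2)(m_B^2-m_D^2)\,,\qquad
F_c=f_DF_0^{B\pi}(m_D^2)(m_B^2-m_\pi^2)\,,
\end{equation}
up to $1/N_c^2$ terms and power-suppressed $W$ exchange. For
$C_1/C_2={\cal O}(1/N_c)$, the product $\A_t\Ab_t$ is real and positive to the
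same accuracy. We collect all corrections in a complex number $\xi$, defined by
${\cal D}/(\A_t\Ab_t)=(1+\xi)F_tF_c/|\A_t\Ab_t|$. Dividing Eq.~\eqref{det} by
$\A_c\Ab_t$ gives, to first order in $y$,
\begin{equation}
A_c-A_t+is\Delta=iK(1+\xi)\,y\,e^{-is\delta_0}\,,\qquad
K=\frac{2F_tF_c}{\sqrt{G_tG_c}}\,.
\end{equation}
The real part implies
\begin{equation}
|A_c-A_t|\ge K\,(\sin\delta_0-|\xi|)\,|y|\,.
\label{ybound}
\end{equation}
We use $f_\pi=0.130$~GeV, $f_D=0.212$~GeV, $F_0^{BD}=0.67$, $F_0^{B\pi}=0.27$ and
$|V_{cb}|=0.0415$. In GeV$^3$, this gives $F_t=2.12$, $F_c=1.59$,
$\sqrt{G_t}=1.73$ and $\sqrt{G_c}=0.80$. Hence $K\approx4.9$ and
$K\sin\delta_0\approx4.2$. The corresponding one-loop coefficient for
$\bar B_s\to D_s^+\pi^-$ is only $0.19$ (Appendix~\ref{app:nlo}).

\section{Untagged CP asymmetries and present data}

For $D\pi$, the three asymmetries can be measured without flavour tagging, using
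Eq.~\eqref{old} for the neutral modes. The mixing term contributes about
$0.8\,a^d_{\rm fs}$ to $\Delta$ and can be taken from semileptonic decays. With
$D\to K\pi$, interference with suppressed amplitudes affects $A_c$ at the level
of a few $10^{-3}$, and $A_p$ at the level of $10^{-3}$ or less. It can be removed
as in Appendix~\ref{app:anchor}. Since $w_t+w_c-w_p=0$, any asymmetry common to
the three samples cancels in $\Delta$. This includes the kaon detection asymmetry
in $D^0\to K^-\pi^+$ and $D^+\to K^-\pi^+\pi^+$, once the kinematics are matched.

The numbers below follow from Gaussian error propagation with correlations
neglected. Two of the asymmetries are known~\cite{Belle,PDG}:
\begin{equation}
A_c=(0.42\pm2.05\pm1.22)\%\,,\qquad A_p=(-0.32\pm0.35)\%\,.
\end{equation}
With no hadronic input beyond isospin, they give
\begin{equation}
\Delta=0.019\pm0.032+3.2\,A_t\,.
\end{equation}
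We know of no dedicated measurement of $A_t$. In the U-spin limit, the amplitudes
for $\bar B^0\to D^+\pi^-$ and $\bar B_s\to D_s^+\pi^-$ differ only by that for
$\bar B^0\to D_s^+K^-$, which is ten times smaller. As an approximation we may
therefore use Eq.~\eqref{lhcb}. With
$a^s_{\rm fs}=(-0.6\pm2.8)\cdot10^{-3}$~\cite{HFLAV}, it gives
$A_t\approx(-1.7\pm6.2)\cdot10^{-3}$ and $\Delta\approx0.014\pm0.038$. The
transfer of the phase from the colour-suppressed to the colour-allowed decay is
thus already possible to about $2^\circ$.

The limiting input is $\theta_c$. BaBar and Belle found
$\beta_{\rm eff}=(22.5\pm4.6)^\circ$~\cite{BaBarBelle}, to be compared with
$\phi_d/2=22.6^\circ$~\cite{HFLAV}. If this applied to $D\pi^0$ alone, we would
have $\theta_c=0.00\pm0.16$, and Eq.~\eqref{main} would give
$\varepsilon_t<0.17$ at 95\% confidence level. This is only an illustration,
because the published value averages over several $D^{(*)}h^0$ modes. A $1^\circ$
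measurement of $\beta_{\rm eff}$ in $D\pi^0$, with the other errors unchanged,
would give $\sigma(\theta_t)\approx0.05$. An amplitude with $r\sin\varphi=0.1$
and $\phi=0$, which is invisible in Eq.~\eqref{old}, would then appear at nearly
four standard deviations. Such precision has been projected for the related decay
$B^0\to D\pi^+\pi^-$~\cite{BKV}.

For SM operators no new measurement is needed. We write $|A_t|=\kappa|y|$, with
$\kappa\approx0.23$ at one loop. Equation~\eqref{ybound} and the 95\% limit
$|A_c|<0.051$ give, at the scale $m_b$ and for $q=d$,
\begin{equation}
|\im(C_1C_2^*)|<\frac{0.051}{K(\sin\delta_0-|\xi|)-\kappa}\approx
\begin{cases}0.013&(\xi=0)\,,\\0.025&(|\xi|=1/3,\ \kappa\ \text{doubled})\,.\end{cases}
\label{ylimit}
\end{equation}
The second line shows the effect of sizeable corrections; it is not a proven
error bound. By comparison, Eq.~\eqref{lhcb} gives $|y|<0.07$ at one loop. The
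first line of Eq.~\eqref{ylimit} in turn implies
$|A_{\rm dir}(D_s\pi)|<2.5\cdot10^{-3}$ for these operators. A percent-level
asymmetry in that mode would therefore point to a different Dirac structure.

\section{Conclusion}

The asymmetry proposed in Ref.~\cite{GLRS} and measured in Ref.~\cite{LHCb}
bounds a CP-odd BSM amplitude only from below. Equation~\eqref{main} bounds it
from both sides in $\bar B^0\to D^+K^-$ and $\bar B^0\to D^+\pi^-$, for arbitrary
operators and strong phases. Four CP-odd observables are necessary and
sufficient, and a non-zero amplitude must appear in at least one of them with the
strength given in Eq.~\eqref{guarantee}.

These statements require no hadronic calculation. Their extension to
$\bar B_s\to D_s^+\pi^-$ needs U-spin, and the numerical limit~\eqref{ylimit}
needs the $1/N_c$ expansion. Two measurements would make the $D\pi$ test fully
independent of such input: the untagged asymmetry of $B^0\to D^-\pi^+$, and a
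precise value of $\beta_{\rm eff}$ from $B^0\to D\pi^0$ alone.

\appendix
\section{Appendix}

\subsection{Mixing-induced CP asymmetry}
\label{app:anchor}

We follow the method of Ref.~\cite{BGK}, keeping the $b\to u$ amplitudes
$\Ub$ for $\bar B^0\to\bar D^0h^0$ and $\U$ for $B^0\to D^0h^0$ arbitrary. Let $f$
and $\bar f$ be the amplitudes for $D^0$ and $\bar D^0$ to decay to a given point
of the $K_S\pi^+\pi^-$ Dalitz plot, and let $g=f\bar f^*$. These functions are
inputs from charm decays. Up to a common normalisation, the full amplitudes are
\begin{equation}
\bar M=\Ab_cf+\Ub\bar f\,,\qquad M=\eta\,(\A_c\bar f+\U f)\,,
\end{equation}
where $\eta$ is a known CP sign, defined such that the mixing factor is
$e^{-i\phi_d}$. The rates for an initial $\bar B^0$ (upper signs) or $B^0$ (lower
signs) are proportional to
\begin{equation}
e^{-\Gamma_dt}\Big[|M|^2+|\bar M|^2\mp(|M|^2-|\bar M|^2)\cos\Delta M_dt
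\pm2\im(e^{-i\phi_d}\bar MM^*)\sin\Delta M_dt\Big].
\end{equation}
They determine $|M|^2$, $|\bar M|^2$ and $\im(e^{-i\phi_d}\bar MM^*)$ at each
point. Each of these is a real linear combination of $|f|^2$, $|\bar f|^2$,
$\re g$ and $\im g$. These four functions are linearly independent unless
$\bar f/f$ is confined to a circle or a line, which is not the case for
$K_S\pi^+\pi^-$. All their coefficients are therefore measurable.

From $|\bar M|^2$ we obtain $|\Ab_c|^2$ and $\Ab_c\Ub^*$, and from $|M|^2$ we
obtain $|\A_c|^2$ and $\U\A_c^*$. This fixes $\zeta=(\Ub/\Ab_c)(\U/\A_c)^*$. The
same step applied to $B^\mp\to Dh^\mp$ gives $|\Ab_p|$ and $|\A_p|$. With
$X=e^{-i\phi_d}\Ab_c\A_c^*$, the $g$-dependent part of
$\im(e^{-i\phi_d}\bar MM^*)$ is
\begin{equation}
\eta\im(Xg+\zeta Xg^*)=\eta\im(Yg)\,,\qquad Y=X-\zeta^*X^*\,.
\end{equation}
The complex number $Y$ is thus measured. For $|\zeta|\neq1$,
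\begin{equation}
X=\frac{Y+\zeta^*Y^*}{1-|\zeta|^2}\,,
\end{equation}
and $2\beta_{\rm eff}\equiv-\arg X$ satisfies Eq.~\eqref{anchor}. In the SM,
$|\zeta|$ is about $4\cdot10^{-4}$ for $D\pi^0$ and of order $0.1$ for $DK_S$.

Finally, $\bar B^0\to D^+K^-$ has no $b\to u$ contribution. For $D^+\pi^-$, the
constant and $\cos\Delta M_dt$ terms separate the $b\to c$ and $b\to u$ moduli.

\subsection{Isospin breaking}
\label{app:iso}

We add a remainder $R_E\pm iR_O$ to the right-hand sides of Eq.~\eqref{tri}, with
the upper sign for $\A_p$. Since the remainder is linear in the weak Hamiltonian,
$R_O$ requires both isospin breaking and CP violation. With
$\ell_k=A_k+i\theta_k\approx-2iO_k/E_k$, we find to first order in CP violation
\begin{equation}
\ell_p-\ell_t=\frac{E_c}{E_p}(\ell_c-\ell_t)+\chi\,,\qquad
\chi=-\frac{2iR_O+R_E\,\ell_t}{E_p}\,.
\end{equation}
In the isospin limit $E_c/E_p=(w_c+is)/w_p$, and the real part of this equation
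reproduces Eq.~\eqref{sumrule}. The term $\chi$ shifts the extracted $\theta_t$
by at most $w_p|\chi|$, and the weights receive corrections linear in $R_E$. Both
effects are proportional to the CP-odd amplitudes. For
$|R_E/E_p|\sim|R_O/O_t|\sim1\%$ they are of order 10\% of the signal.

\subsection{\boldmath Direct CP asymmetry of $\bar B_s\to D_s^+\pi^-$ at one loop}
\label{app:nlo}

For the operators of Section~\ref{sec:C12},
$A_{\rm dir}=-2y\im(m_1m_2^*)/G$. Let $F$ be the factorised amplitude and
$|a_1|^2=G/F^2$. At one loop $m_2=F$, and $m_1$ is given in
Refs.~\cite{BBNS,Cai} and in Eqs.~(3.19)--(3.22) of Ref.~\cite{Meiser}. For a
symmetric distribution amplitude $\Phi(u)$, the antisymmetric terms of the kernel
integrate to zero. The only remaining imaginary part comes from
\[
\frac{\alpha_s}{4\pi}\frac{C_F}{N_c}\,
\frac{ku\,[3(1+ku)+1/z]}{(1+ku)^2}\,\ln(-ku-i0)\,,\qquad
z=\frac{m_c}{m_b}\,,\quad k=\frac1{z^2}-1\,.
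\]
Integrating this with $\Phi(u)=6u(1-u)$ gives
\begin{equation}
A_{\rm dir}=\frac{2\alpha_s}{9|a_1|^2}
\left[3(1-I_1)+\frac{I_1-I_2}{z}\right]y\,,
\end{equation}
where $I_n=\int_0^1du\,\Phi(u)(1+ku)^{-n}$. With $L=\ln(1+k)$,
\begin{equation}
I_1=\frac{6}{k^3}\left[\frac{k^2}{2}+k-(1+k)L\right],\qquad
I_2=\frac{6}{k^3}\big[(k+2)L-2k\big]\,.
\end{equation}
For $z=0.22$ and $\alpha_s=0.22$ we find $I_1=0.119$, $I_2=0.021$ and
$A_{\rm dir}=0.15\,y/|a_1|^2$. The coefficient of $y$ is $0.19$ for $D_s^+\pi^-$,
with $|a_1|\approx0.9$. For $D^+\pi^-$, with $|a_1|\approx0.81$ and $W$ exchange
neglected, it is $\kappa=0.23$. Two-loop corrections to the imaginary part are
known to be sizeable~\cite{HKL}, which is why Eq.~\eqref{ylimit} also shows the
effect of doubling $\kappa$.

\begin{thebibliography}{99}\small
\bibitem{BBNS} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda, hep-ph/0006124.
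\bibitem{HKL} T.~Huber, S.~Kr\"ankl and X.-Q.~Li, arXiv:1606.02888.
\bibitem{Bordone} M.~Bordone et al., arXiv:2007.10338.
\bibitem{Cai} F.-M.~Cai, W.-J.~Deng, X.-Q.~Li and Y.-D.~Yang, arXiv:2103.04138.
\bibitem{Meiser} S.~Meiser, D.~van Dyk and J.~Virto, arXiv:2411.09458.
\bibitem{GLRS} T.~Gershon, A.~Lenz, A.~V.~Rusov and N.~Skidmore, Phys.\ Rev.\ D 105 (2022) 115023, arXiv:2111.04478.
\bibitem{LHCb} LHCb collaboration, Phys.\ Rev.\ Lett.\ 137 (2026) 081802, arXiv:2603.10860.
\bibitem{Brod} J.~Brod, A.~Lenz, G.~Tetlalmatzi-Xolocotzi and M.~Wiebusch, arXiv:1412.1446.
\bibitem{LT} A.~Lenz and G.~Tetlalmatzi-Xolocotzi, arXiv:1912.07621.
\bibitem{FM} R.~Fleischer and E.~Malami, arXiv:2109.04950 and arXiv:2110.04240.
\bibitem{Guo} X.~Guo, A.~H.~Panuluh, H.~Umeeda and J.~Zhu, arXiv:2605.22088.
\bibitem{BL} W.~Bensalem and D.~London, hep-ph/0005018.
\bibitem{GL90} M.~Gronau and D.~London, Phys.\ Rev.\ Lett.\ 65 (1990) 3381.
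\bibitem{Rosner} J.~L.~Rosner, hep-ph/9903543.
\bibitem{NP} M.~Neubert and A.~A.~Petrov, hep-ph/0108103.
\bibitem{GL91} M.~Gronau and D.~London, Phys.\ Lett.\ B 253 (1991) 483.
\bibitem{GW} Y.~Grossman and M.~P.~Worah, hep-ph/9612269.
\bibitem{Fleischer} R.~Fleischer, hep-ph/0301255.
\bibitem{BGK} A.~Bondar, T.~Gershon and P.~Krokovny, hep-ph/0503174.
\bibitem{BS} F.~J.~Botella and J.~P.~Silva, hep-ph/0503136.
\bibitem{PDG} Particle Data Group, Phys.\ Rev.\ D 110 (2024) 030001.
\bibitem{BGR} A.~J.~Buras, J.-M.~G\'erard and R.~R\"uckl, Nucl.\ Phys.\ B 268 (1986) 16.
\bibitem{Belle} Belle collaboration, T.~Bloomfield et al., arXiv:2111.12337.
\bibitem{HFLAV} Heavy Flavor Averaging Group, arXiv:2411.18639.
\bibitem{BaBarBelle} BaBar and Belle collaborations, arXiv:1804.06153.
\bibitem{BKV} A.~Bondar, A.~Kuzmin and V.~Vorobyev, arXiv:1802.00200.
\end{thebibliography}

\end{document}
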